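\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Growth rate of matrix semigroups with no free subsemigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a finitely generated semigroup of $n\times n$ matrices in which no two
elements generate a free semigroup. Ced\'o and Okni\'nski conjectured that it
must grow subexponentially, and proved this for $n\le4$. We prove the
conjecture for every $n$ and over every field. The number of products of
length at most $m$ is bounded by $\exp(O(m/\lambda(m)^\eta))$, where $\eta>0$
and $\lambda$ is the logarithm iterated $\max(0,2n-5)$ times. Examples show
that $n-2$ iterations can be necessary.
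\end{abstract}

\section{Introduction}

Our subject is the growth of a semigroup $S$ generated by finitely many
$n\times n$ matrices over a field. We write $g_S(m)$ for the number of
distinct products of at most $m$ generators. For example, if
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\1&0\end{pmatrix},
\]
then $eu^ke=(k+1)e$, so the product $eu^{k_1}eu^{k_2}\cdots eu^{k_j}e$ does
not depend on the order of the exponents. Okni\'nski showed that the
semigroup generated by $u$ and $e$ has growth intermediate between polynomial
and exponential \cite{Okn98}; see also Nathanson \cite{Nat99}. This cannot
happen for groups of matrices: by the theorems of Tits, Milnor and Wolf
\cite{Mil68,Tit72,Wol68}, their growth is polynomial or exponential.

There is one obvious cause of exponential growth, namely a pair of elements
that generates a free semigroup of rank two. We call this a \emph{free pair}.
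Okni\'nski and Salwa \cite{OS95} described the matrix semigroups with no free
pair in terms of their associated groups. Ced\'o and Okni\'nski \cite{CO07}
then conjectured a ``growth alternative'': \emph{a finitely generated matrix
semigroup either contains a free pair or has subexponential growth}. Using a
combinatorial property of groups introduced for the purpose, they proved this
for $n\le4$ and obtained partial results in higher degrees. To our knowledge
the conjecture has remained open for $n\ge5$.

We prove the conjecture in general (Theorem~\ref{alternative}). It follows
that exponential growth is decidable for semigroups of rational matrices. We
also determine roughly how close to exponential the growth can be when there
is no free pair. Let $\lg$ denote the base-$2$ logarithm, and put
\[
\lambda_0(m)=m,\qquad \lambda_{q+1}(m)=\lg(1+\lambda_q(m)).
\]
Say that a function $f$ has \emph{level $q$} if
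$\lg f(m)=O(m/\lambda_q(m)^\eta)$ for some $\eta>0$. Such a function is
subexponential. We show that $g_S$ has level $\max(0,2n-5)$
(Theorem~\ref{upper}), and that no level below $n-2$ suffices in general
(Theorem~\ref{lower}). These values agree for $n=2$ and $n=3$. We do not know
the exact value for larger $n$. The same scale of iterated logarithms occurs
in the growth of solvable Lie algebras \cite{Pet96}.

The plan of the proof has a parallel in the work of Currie and Rampersad \cite{CR16}
on binary words avoiding $xxx^R$. They prove a structure theorem that parses
each word through a hierarchy of blocks. What the parsing leaves free is a
partition of the length, and counting partitions gives intermediate growth.
Our hierarchy is indexed by the rank. A product of rank $r$ is parsed into
blocks made from products of larger rank, and the blocks multiply inside a
nilpotent group. When this group is abelian only the multiset of blocks
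matters, so we are again counting partitions. In general we count partitions
once for each step of a central series.

Two ingredients have earlier sources. The analysis by rank in
Sections~\ref{classes} and~\ref{frames} is a version of Okni\'nski's structure
theory \cite{Okn98}; for the exterior algebra argument see also
\cite{BHKST20,HOPW18}. The treatment of central factors in
Lemma~\ref{central} is akin to Zheng's theorem that FC-central extensions of
groups retain subexponential growth \cite{Zhe20}.

\section{Arrows and blocks}

Enlarging the field changes nothing, so we work over an algebraically closed
field $K$. One of our inductions requires a slightly more general object than
a semigroup.

A \emph{system of degree $n$} is a finite directed graph with a vector space
$E_\alpha$ of dimension at most $n$ at each vertex $\alpha$, and a linear map
$E_\alpha\to E_{\alpha'}$ on each edge from $\alpha$ to $\alpha'$. Loops and
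multiple edges are allowed. An \emph{arrow} is a map obtained by composing
along a path, taken together with its initial and final vertices. Its
\emph{length} $|s|$ is the least length of such a path. Empty paths give
identity arrows, of length $0$. The system is \emph{tame} if, for each
$\alpha$, the arrows from $\alpha$ to $\alpha$ include no free pair.

For $1\le r\le n+1$ define
\[
f_r(m)=\#\{\text{arrows } s : |s|\le m,\text{ and either }
\operatorname{rank}s\ge r\text{ or }|s|=0\}.
\]
The function $f_{n+1}$ is constant. A finitely generated matrix semigroup $S$
with no free pair gives a tame system with one vertex, and
$g_S(m)\le f_1(m)+1$. It therefore suffices to bound each $f_r$ in terms of
$f_{r+1}$.

Fix a tame system and an integer $r$ with $1\le r\le n$. Constants may depend
on both. A \emph{block} is an arrow $b$ of rank $r$ that can be written
$b=as$, where $a$ is an edge and $s$ has length $0$ or rank greater than $r$.
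Its \emph{weight} $w(b)$ is the least possible value of $1+|s|$. If $\beta(m)$
is the number of blocks of weight at most $m$, then $\beta(m)=O(f_{r+1}(m))$.

\begin{lemma}\label{blocks}
An arrow of rank $r$ and length at most $m$ can be written $d\,b_k\cdots b_1$,
where $k\ge0$, the arrow $d$ is counted by $f_{r+1}(m)$, and the $b_i$ are
blocks of total weight at most $m$.
\end{lemma}

\begin{proof}
Every subpath of a shortest path for the arrow has rank at least $r$. Read
this path from its beginning, and make a cut whenever the non-empty portion
read since the last cut has rank $r$. The completed portions are blocks. The
remainder is empty or has rank greater than $r$.
\end{proof}

\section{Classes of planes}\label{classes}

A \emph{plane} is an $r$-dimensional subspace of one of the spaces $E_\alpha$,
which we regard as disjoint. For planes $V,V'$, write $V\to V'$ if $sV=V'$ for
some arrow $s$ of rank $r$. This relation is transitive. Note that if an arrow
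$s$ of rank $r$ is defined and injective on a plane $V$, then $sV=\im s$.

On the planes satisfying $V\to V$, the condition $V\to V'\to V$ is an
equivalence relation. We call its equivalence classes simply \emph{classes}.
Let $D$ be $\binom nr$ times the number of vertices.

\begin{lemma}\label{few}
\begin{enumerate}
\item There are at most $D$ classes.
\item Let $b_1,\dots,b_k$ be blocks such that $b_k\cdots b_1$ has rank $r$, and
let $V_i=\im b_i$. Then $b_{i+1}V_i=V_{i+1}$ for $1\le i<k$. For all but at
most $2D$ of these $i$, the planes $V_i$ and $V_{i+1}$ belong to a common
class.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s_1,\dots,s_t$ are arrows and $X_1,\dots,X_t$ are planes, that
$s_i$ is defined and injective on $X_i$, and that this fails on $X_j$ whenever
$j>i$. We claim that $t\le D$. Consider just those indices for which $X_i$
lies in a given $E_\alpha$, and let $\omega_i$ span the line
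$\bigwedge^rX_i\subseteq\bigwedge^rE_\alpha$. The linear map $\bigwedge^rs_i$
kills $\omega_j$ for $j>i$ but does not kill $\omega_i$. The $\omega_i$ are
therefore linearly independent, and the claim follows.

For (1), take planes $X_1,\dots,X_t$ from distinct classes, ordered so that
$X_j\not\to X_i$ when $j>i$. Choose $s_i$ of rank $r$ with $s_iX_i=X_i$. The
claim applies and gives $t\le D$.

For (2), the arrow $b_{i+1}b_i$ has rank $r$, so $b_{i+1}V_i=V_{i+1}$. Let
$i_1<\dots<i_t$ be the indices $i$ with $V_{i+1}\not\to V_i$. Suppose that
$b_{i_j+1}$ is defined and injective on $V_{i_l}$, where $l\ge j+2$. Then
$V_{i_l}\to V_{i_j+1}$. Since $i_j+1\le i_{j+1}<i_{j+1}+1\le i_l$,
transitivity gives $V_{i_{j+1}+1}\to V_{i_{j+1}}$, which is false. The claim
thus applies to the arrows $b_{i_j+1}$ and planes $V_{i_j}$ with $j$ odd, and
gives $t\le 2D$.
\end{proof}

\section{Nilpotent groups and frames}\label{frames}

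We use the following theorem of Okni\'nski and Salwa \cite{OS95}: \emph{a
finitely generated subsemigroup of $\GL_r(K)$ with no free pair generates a
virtually nilpotent group}.

We also use standard facts about algebraic groups \cite[\S\S10--11]{Bor91}. A
connected linear algebraic group is nilpotent if and only if it has a unique
maximal torus. It is then the direct product of that torus, which is central,
and a unipotent group. A connected nilpotent subgroup of $\GL_r(K)$ therefore
has nilpotency class at most $\max(1,r-1)$, and it fixes a complete flag.

Our semigroups of invertible matrices need not be finitely generated, so we
need the next lemma. Its conclusion is essentially contained in
\cite{Okn98,OS95}.

\begin{lemma}\label{nilpotent}
Let $K_0\subseteq K$ be a finitely generated field, and let $G$ be the group
generated by a subsemigroup of $\GL_r(K_0)$ with no free pair. Then the
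identity component $C$ of the Zariski closure of $G$ is nilpotent.
\end{lemma}

\begin{proof}
The elements of $K_0$ that are algebraic over the prime field form a finite
extension of it. Hence only finitely many roots of unity have degree at most
$r!$ over $K_0$. Let $\nu$ be a common multiple of their orders, also
divisible by $p^r$ if the characteristic is $p>0$.

For $g\in G$, the eigenvalues of $g^\nu$ generate a torsion-free group, so the
powers of its semisimple part are dense in a torus. Its unipotent part is
trivial in positive characteristic, and generates a group with connected
closure in characteristic zero. Thus the closure of $\langle g^\nu\rangle$ is
connected.

Let $g_0,\dots,g_r\in G$. By the theorem of Okni\'nski and Salwa they generate
a virtually nilpotent group. The identity component of its closure is
nilpotent and contains each $g_i^\nu$. The left-normed commutator
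$[g_0^\nu,\dots,g_r^\nu]$ is therefore trivial. By density this law holds in
$C$, so the $\nu$th powers in $C$ generate a nilpotent subgroup. Tori are
divisible, so the identity component of the closure of that subgroup contains
every torus of $C$. Hence $C$ has a unique maximal torus.
\end{proof}

Fix a class $\CC$ and a plane $V_*\in\CC$. The arrows that map $V_*$ onto
itself restrict to a subsemigroup of $\GL(V_*)$. It has no free pair, since
arrows restricting to a free pair would themselves be a free pair. Let $G$ be
the group it generates.

Choose bases for the spaces $E_\alpha$. The entries of the edges generate a
finitely generated field $K_0$, and $V_*$ is defined over $K_0$ because it is
the image of an arrow. So Lemma~\ref{nilpotent} applies. The subgroup
$N=G\cap C$ is nilpotent and has finite index in $G$. It is abelian if
$r\le2$.

For each $V\in\CC$ choose arrows $p_V,p'_V$ of rank $r$ with $p_VV_*=V$ and
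$p'_VV=V_*$. We view $p_V$ as an isomorphism $V_*\to V$. Choose also
representatives $\tau$ for the cosets $\tau N$ in $G$. The \emph{frames} of
$V$ are the isomorphisms $p_V\tau:V_*\to V$. Each plane of $\CC$ has $[G:N]$
frames.

\begin{lemma}\label{frame}
Let $V,V'\in\CC$, let $s$ be an arrow with $sV=V'$, and let $P$ be a frame of
$V$. There is a unique frame $P'$ of $V'$ such that $P'^{-1}sP\in N$.
\end{lemma}

\begin{proof}
As maps of $V_*$ we have
\[
p_{V'}^{-1}sp_V=(p'_{V'}p_{V'})^{-1}(p'_{V'}sp_V)\in G.
\]
So $p_{V'}^{-1}sP$ lies in exactly one coset $\tau'N$, and we take
$P'=p_{V'}\tau'$.
\end{proof}

\section{Parsing arrows using frames}

A \emph{letter} of the class $\CC$ is a triple $(b',b,P)$, where $b,b'$ are
blocks with images in $\CC$, we have $b'(\im b)=\im b'$, and $P$ is a frame of
$\im b$. Its \emph{weight} is $w(b')+w(b)$. Its \emph{value} is
$P'^{-1}b'P\in N$, with $P'$ given by Lemma~\ref{frame}; we call $P'$ its
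\emph{final frame}. The number of letters of weight at most $m$ is
$O(\beta(m)^2)$.

A word in these letters is \emph{admissible} if it has the form
\begin{equation}\label{word}
(b_k,b_{k-1},P_{k-1})\cdots(b_2,b_1,P_1)(b_1,b_0,P_0),
\end{equation}
where $P_i$ is the final frame of $(b_i,b_{i-1},P_{i-1})$ for $1\le i\le k$.
Weights of letters are added and their values are multiplied. The value of
\eqref{word} is then
\begin{equation}\label{value}
h=P_k^{-1}b_k\cdots b_1P_0.
\end{equation}
Factors of admissible words are admissible. Let $F_\CC(m)$ count the values of
admissible words of weight at most $m$, and put $F=1+\sum_\CC F_\CC$. This sum
is finite by Lemma~\ref{few}.

\begin{theorem}\label{structure}
An arrow of rank $r$ and length at most $m$ can be written
$d\,x_t\cdots x_1$, where $t\le2D+1$, the arrow $d$ is counted by
$f_{r+1}(m)$, and each $x_j$ is one of the following:
\begin{enumerate}
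\item a block of weight at most $m$;
\item a map $P_khP_0^{-1}b_0$, where $h$ is the value of an admissible word
\eqref{word} of weight at most $2m$, whose blocks have weight at most $m$.
\end{enumerate}
Consequently, there is a constant $\kappa$ such that
\begin{equation}\label{recursion}
f_r(m)\le\bigl(2f_{r+1}(m)F(2m)\bigr)^\kappa.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{blocks}, and cut the sequence of blocks at the exceptional
indices of Lemma~\ref{few}(2). This gives at most $2D+1$ stretches. Consider a
stretch $b_0,\dots,b_k$ with $k\ge1$. All of its images lie in one class.
Choose a frame $P_0$ of $\im b_0$, and define $P_1,\dots,P_k$ by
Lemma~\ref{frame}. Then $b_k\cdots b_0=P_khP_0^{-1}b_0$ by \eqref{value}. Each
block occurs in at most two letters, so the word has weight at most $2m$.

Such a stretch is determined by $b_0$, $b_k$, their frames, and $h$. There are
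thus $O(\beta(m)^2F(2m))$ possibilities for each $x_j$, which gives
\eqref{recursion}.
\end{proof}

\section{A hierarchy of growth rates}

Each $\lambda_q$ is increasing and concave on $[0,\infty)$ and fixes $0$ and
$1$. Also, $\lambda_{q+1}(x)=\lambda_q(\lg(1+x))$. In the definition of level
we may assume $\eta\le1/2$. Then, for $x\ge1$, the function
$\varphi(x)=x/\lambda_q(x)^\eta$ is increasing and at least $\sqrt x$, and
$\varphi(x)/x$ is decreasing.

The functions of level $q$ are closed under sums, products and the
substitution $m\mapsto2m$. They include the polynomially bounded functions,
and they also have level $q+1$.

\begin{lemma}\label{central}
Consider an alphabet whose letters have positive integer weights and have
values in a group $N$. Suppose that the number $A(m)$ of letters of weight at
most $m$ is finite for each $m$. Let $\mathcal W$ be a set of words closed
under taking factors, and let $Z$ be a central subgroup of $N$. Let $H(m)$ and
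$\overline H(m)$ count the values, in $N$ and in $N/Z$ respectively, of the
words of $\mathcal W$ of weight at most $m$.
\begin{enumerate}
\item If $N$ is abelian and $A$ is polynomially bounded, then $H$ has level $0$.
\item If $A$ and $\overline H$ have level $q$, then $H$ has level $q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $A(m)=O(m^d)$, and let $L=m^{1/(d+1)}$. The value of a
word is determined by the multiplicities of the letters of weight at most $L$,
together with a list of its heavier letters. There are at most $m/L$ of the
latter. Hence
\[
H(m)\le(m+1)^{A(L)}(A(m)+1)^{m/L},
\]
and $\lg H(m)=O(m^{d/(d+1)}\lg m)$.

For (2), choose $\eta\le1/2$ so that $\lg A$ and $\lg\overline H$ are both
$O(\varphi)$, with $\varphi$ as above. In particular, $A(\ell)\le2^{c\ell}$
for some constant $c>0$. Let $m$ be large and set $L=\lg(1+m)/(2c+2)$. Call a
non-empty word \emph{light} if its weight is at most $L$. Fewer than $2^L$
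sequences of positive integers have sum at most $L$, so the number of light
words is at most $2^{(c+1)L}=\sqrt{1+m}$.

Cut a word of $\mathcal W$ of weight at most $m$ into pieces, from left to
right. If the next letter has weight greater than $L$, it is a piece by
itself. Otherwise the next piece is the longest light word beginning there.
Two consecutive pieces have total weight greater than $L$, so there are at
most $3m/L$ pieces.

Fix a representative for each coset of $Z$. The value of a light word $y$ is
the representative of its coset times an element $z_y\in Z$. Since the $z_y$
are central, the value of the whole word is determined by two records:
\begin{enumerate}
\item[(a)] the sequence of pieces, with each light piece given only modulo $Z$;
\item[(b)] the number of times each light word occurs as a piece.
\end{enumerate}

In (a), a piece of weight $\ell$ is specified by $\ell$ and by one of at most
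$\max(A(\ell),\overline H(\ell))$ possibilities. This takes $O(\varphi(\ell))$
bits in a self-delimiting code. Since
$\varphi(\ell)\le(1+\ell/L)\varphi(L)$, record (a) takes $O(m\varphi(L)/L)$
bits in all. Record (b) takes $O(\sqrt m\lg m)$ bits. By concavity,
$\lambda_q(L)\ge\lambda_{q+1}(m)/(2c+2)$. Therefore
\[
\lg H(m)=O\left(\frac m{\lambda_q(L)^\eta}+\sqrt m\lg m\right)
=O\left(\frac m{\lambda_{q+1}(m)^\eta}\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{steps}
In a tame system of degree $n$, the function $f_n$ is polynomially bounded.
For $1\le r<n$:
\begin{enumerate}
\item if $r\le2$ and $f_{r+1}$ is polynomially bounded, then $f_r$ has level $0$;
\item if $f_{r+1}$ has level $q$, then $f_r$ has level $q+\max(1,r-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $r=n$ every block is an edge, so each class has finitely many letters.
Their values generate a finitely generated nilpotent group, which has
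polynomial growth \cite{Wol68}. The first assertion follows from
\eqref{recursion}.

For $r<n$, apply Lemma~\ref{central} to the admissible words of each class.
Here $A=O(f_{r+1}^2)$. For (1), use the fact that $N$ is abelian. For (2),
apply Lemma~\ref{central}(2) once for each step of a central series of $N$,
starting from the trivial quotient. At most $\max(1,r-1)$ steps are needed. In
both cases \eqref{recursion} transfers the bound from $F$ to $f_r$.
\end{proof}

\begin{theorem}\label{alternative}
A finitely generated semigroup of matrices over a field either contains a free
pair, and so has exponential growth, or has subexponential growth.
\end{theorem}

\begin{proof}
Suppose that there is no free pair. By Lemma~\ref{steps} and downward
induction on $r$, the function $f_1$ has some finite level. Hence so does
$g_S$.
\end{proof}

\begin{corollary}
It is decidable whether a given finite set of $n\times n$ rational matrices
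generates a semigroup $S$ of exponential growth.
\end{corollary}

\begin{proof}
We use three known results. The Zariski closure of $S$ is computable
\cite{HOPW18}. Virtual nilpotency of a finitely generated group of rational
matrices is decidable \cite{DFO11}. A finitely generated matrix semigroup has
no free pair if and only if it satisfies a non-trivial semigroup identity
\cite{Okn98,OS95}.

Run two searches in parallel. The first looks for a non-trivial identity that
holds on the closure of $S$, or equivalently on $S$. By
Theorem~\ref{alternative}, it succeeds exactly when the growth is
subexponential.

The second looks for a rational subspace $V$ and finitely many elements of $S$
mapping $V$ onto itself, whose restrictions generate a group that is not
virtually nilpotent. If it succeeds, then $S$ has a free pair by the theorem
of Okni\'nski and Salwa. If it never succeeds, then the growth is
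subexponential, because the proof of Theorem~\ref{alternative} used tameness
only to know that such groups are virtually nilpotent.
\end{proof}

\section{Upper bound on growth rate}

The level supplied by Lemma~\ref{steps} is quadratic in $n$. To make it
linear, we show that values modulo a central subgroup can be read off from
systems of smaller degree.

\begin{lemma}\label{smaller}
Let $r\ge2$ and let $\CC$ be a class. There are a central subgroup $Z$ of $N$,
and two tame systems of degree $n-1$ with counting functions $f'$ and $f''$,
such that the admissible words of weight at most $m$ take
\[
O\bigl(\beta(m)^2f'_{r-1}(m)f''_{r-1}(m)\bigr)
\]
values modulo $Z$.
\end{lemma}

\begin{proof}
The group $C$ fixes a hyperplane $U'$ of $V_*$ and a line $U''\subseteq U'$.
Let $Z$ consist of the elements of $N$ that act as the identity on $U'$ and on
$V_*/U''$. Such an element is $1+\phi$, where $\phi$ kills $U'$ and has image
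in $U''$. It commutes with the unipotent elements of $C$, since these act
trivially on $U''$ and on $V_*/U'$. It also commutes with the central torus.
So $Z$ is central.

Let $U_*$ be either $U'$ or $U''$. Define
\[
X=\{(V,PU_*): V\in\CC,\ P\text{ a frame of }V\},
\]
a subset of the disjoint union over $\alpha$ of products of two Grassmannians
of $E_\alpha$. By Lemma~\ref{frame}, if $(V,U)\in X$ and $s$ is an arrow with
$sV\in\CC$, then $(sV,sU)\in X$.

The Zariski closure of $X$ has finitely many irreducible components $Y$, and
$X\cap Y$ is dense in each. Let $W_Y$ be the span of the subspaces $U$ with
$(V,U)\in Y$. Any dense subset of $Y$ gives the same span. We claim that the
following hold for every $(V,U)\in X\cap Y$.
\begin{enumerate}
\item[(a)] If $a$ is an edge with $aV\in\CC$, then some component $\tilde Y$
contains $(aV,aU)$ and satisfies $aW_Y\subseteq W_{\tilde Y}$.
\item[(b)] $W_Y\cap V=U$.
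\end{enumerate}

For (a), let $p=p'_{aV}$. The pairs $(V_1,U_1)\in Y$ such that $pa$ is
injective on $V_1$ form an open set $\mathcal O$ containing $(V,U)$. If such a
pair lies in $X$, then $V_*\to aV_1\to V_*$, so $aV_1\in\CC$. Thus $a$ induces
a morphism on $\mathcal O$ that maps the dense subset $\mathcal O\cap X$ into
$X$. Since $\mathcal O$ is irreducible, its image lies in one component
$\tilde Y$. This proves (a).

For (b), let $p=p'_V$, and now let $\mathcal O\subseteq Y$ be the open set
where $p$ is injective on $V_1$. Then $p$ maps $\mathcal O\cap X$ into the
finite set of pairs of $X$ with first entry $V_*$. The induced morphism is
therefore constant on $\mathcal O$, and so $pW_Y=pU$. As $p$ is injective on
$V$, (b) follows.

Form a new graph whose vertices are the components $Y$. It has an edge from
$Y$ to $\tilde Y$ for each old edge $a$, between the underlying vertices, that
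satisfies $aW_Y\subseteq W_{\tilde Y}$. When $U_*=U'$, place the space $W_Y$
at $Y$. When $U_*=U''$, place the space $E_\alpha/W_Y$ at $Y$, where $\alpha$
is the underlying vertex. Give each edge the induced map. By (b) we have
$0\ne W_Y\ne E_\alpha$, so both systems have degree $n-1$. Both are tame,
since a free pair of their arrows would be induced by a free pair in the
original system.

Now take an admissible word \eqref{word} of weight at most $m$. Write
$x=b_k\cdots b_1$ as a path of length at most $m$. As we follow the path, the
plane $\im b_0\in\CC$ is carried to $\im b_k\in\CC$, so every intermediate
image of it lies in $\CC$. By (a), the path lifts to each new graph, with the
current image of $(\im b_0,P_0U_*)$ always lying in the current component.

In the first system, the lifted arrow restricts to $x$ on $P_0U'$. In the
second, by (b), it restricts to the isomorphism
\[
(\im b_0)/P_0U''\longrightarrow(\im b_k)/P_kU''
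\]
induced by $x$. Both lifted arrows thus have rank at least $r-1$. Together
with $P_0$ and $P_k$, they determine the action of $h=P_k^{-1}xP_0$ on $U'$
and on $V_*/U''$. Hence they determine $h$ modulo $Z$. There are
$O(\beta(m)^2)$ choices for $P_0$ and $P_k$.
\end{proof}

\begin{theorem}\label{upper}
Let $S$ be a finitely generated semigroup of $n\times n$ matrices over a
field, with no free pair. Then $g_S$ has level $\max(0,2n-5)$.
\end{theorem}

\begin{proof}
For $n\le2$ this follows from Lemma~\ref{steps}. For $n\ge3$ we claim that, in
every tame system of degree $n$,
\[
f_r\text{ has level }2n-r-4\qquad(2\le r\le n-1).
\]
We use induction on $n$ and, for each $n$, downward induction on $r$. The case
$n=3$ is Lemma~\ref{steps}(1).

Let $n\ge4$, and put $q=2n-r-5\ge0$. The function $f_{r+1}$ has level $q$,
either by induction or because $r+1=n$. If $r=2$, apply Lemma~\ref{steps}(2).
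If $r\ge3$, the functions $f'_{r-1}$ and $f''_{r-1}$ of Lemma~\ref{smaller}
have level $2(n-1)-(r-1)-4=q$ by induction on $n$. Lemma~\ref{central}(2) then
shows that each $F_\CC$ has level $q+1$. By \eqref{recursion} so does $f_r$,
which proves the claim.

In particular $f_2$ has level $2n-6$. By Lemma~\ref{steps}(2), $f_1$ has level
$2n-5$.
\end{proof}

\section{Lower bound on growth}

In the example of the introduction, a matrix of rank one turns a sequence of
exponents into a partition. We iterate this construction, using one more
dimension each time.

\begin{theorem}\label{lower}
For every $n\ge2$ and $\eta>0$, there is a finitely generated semigroup $S$ of
real $n\times n$ matrices, with no free pair, such that
\[
\lg g_S(m)=\Omega\bigl(m/\lambda_{n-2}(m)^\eta\bigr).
\]
In particular, $g_S$ has no level smaller than $n-2$.
\end{theorem}

\begin{proof}
Choose an integer $d$ with $2^{n-2}/d\le\min(\eta,1/2)$, and algebraically
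independent real numbers $x_2,\dots,x_n$. Let $S_1$ be generated by the first
$d$ primes, viewed as $1\times1$ matrices, and let $u_1=v_1=(1)$. Given $S_j$,
a row vector $u_j$ and a column vector $v_j$, define
\[
u_{j+1}=\begin{pmatrix}x_{j+1}u_j&1\end{pmatrix},\qquad
v_{j+1}=\begin{pmatrix}v_j\\1\end{pmatrix},\qquad
\hat s=\begin{pmatrix}s&0\\0&1\end{pmatrix}\quad(s\in S_j).
\]
Let $S_{j+1}$ be generated by the rank-one matrix $e=v_{j+1}u_{j+1}$ and the
matrices $\hat s$, where $s$ runs through the generators of $S_j$.

Every element of $S_{j+1}$ is of the form $\hat s$ or has rank at most one. If
$a$ has rank at most one, then $a^2$ and $aba$ are scalar multiples of $a$ for
every $b$, and so $aaba=abaa$. Thus $a$ belongs to no free pair. Since $S_1$
is commutative, it follows by induction that no $S_j$ has a free pair.

Let $y_j(m)$ count the non-zero numbers $u_jsv_j$, where $s$ is a product of
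at most $m$ generators of $S_j$. Then $y_j(m)\le g_{S_j}(m)$. For
$s_1,\dots,s_k\in S_j$ we have
\[
u_{j+1}\,\hat s_1e\hat s_2e\cdots e\hat s_k\,v_{j+1}
=\prod_{i=1}^k(1+x_{j+1}\,u_js_iv_j).
\]
The numbers $u_js_iv_j$ lie in $\mathbb Q(x_2,\dots,x_j)$, over which
$x_{j+1}$ is transcendental. Distinct sets of non-zero numbers $u_js_iv_j$
therefore give distinct non-zero products. Hence, for $\ell<m$,
\begin{equation}\label{subsets}
y_{j+1}(m)\ge\binom{y_j(\ell)}k,\qquad
k=\left\lfloor\frac m{\ell+1}\right\rfloor.
\end{equation}

Since $y_1(\ell)=\Omega(\ell^d)$, there is an $\ell=O(m^{1/d})$ with
$y_1(\ell)\ge2m$. For large $m$, \eqref{subsets} then gives
$\lg y_2(m)\ge k=\Omega(m/\lambda_0(m)^{1/d})$.

Now suppose that $j\ge2$ and
$\lg y_j(m)=\Omega(m/\lambda_{j-2}(m)^\theta)$, where $\theta\le1/2$. For
large $m$, let $\ell$ be least with $y_j(\ell)\ge m^2$. By minimality,
\[
\ell=O\bigl(\lambda_{j-2}(\ell)^\theta\lg m\bigr).
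\]
As $\lambda_{j-2}(\ell)\le\ell$, this gives $\ell=O(\lg^2m)$, and so
$\lambda_{j-2}(\ell)=O(\lambda_{j-1}(m)^2)$. Substituting back, we get
$\ell=O(\lambda_{j-1}(m)^{2\theta}\lg m)$. By \eqref{subsets},
\[
\lg y_{j+1}(m)\ge k\lg(m^2/k)\ge k\lg m
=\Omega\bigl(m/\lambda_{j-1}(m)^{2\theta}\bigr).
\]
By induction, $\lg y_n(m)=\Omega(m/\lambda_{n-2}(m)^\theta)$ with
$\theta=2^{n-2}/d\le\eta$. We take $S=S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor91} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer,
1991.

\bibitem{BHKST20} G. Bumpus, C. Haase, S. Kiefer, P.-I. Stoienescu, and
J. Tanner, On the size of finite rational matrix semigroups, in \emph{Proc.
ICALP 2020}.

\bibitem{CO07} F. Ced\'o and J. Okni\'nski, Semigroups of matrices of
intermediate growth, \emph{Adv. Math.} \textbf{212} (2007), 669--691.

\bibitem{CR16} J. Currie and N. Rampersad, Growth rate of binary words
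avoiding $xxx^R$, \emph{Theoret. Comput. Sci.} \textbf{609} (2016), 456--468.

\bibitem{DFO11} A. S. Detinko, D. L. Flannery, and E. A. O'Brien, Algorithms
for the Tits alternative and related problems, \emph{J. Algebra} \textbf{344}
(2011), 397--406.

\bibitem{HOPW18} E. Hrushovski, J. Ouaknine, A. Pouly, and J. Worrell,
Polynomial invariants for affine programs, in \emph{Proc. LICS 2018}.

\bibitem{Mil68} J. Milnor, Growth of finitely generated solvable groups,
\emph{J. Differential Geom.} \textbf{2} (1968), 447--449.

\bibitem{Nat99} M. B. Nathanson, Number theory and semigroups of intermediate
growth, \emph{Amer. Math. Monthly} \textbf{106} (1999), 666--669.

\bibitem{Okn98} J. Okni\'nski, \emph{Semigroups of Matrices}, World
Scientific, 1998.

\bibitem{OS95} J. Okni\'nski and A. Salwa, Generalised Tits alternative for
linear semigroups, \emph{J. Pure Appl. Algebra} \textbf{103} (1995), 211--220.

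\bibitem{Pet96} V. M. Petrogradsky, Intermediate growth in Lie algebras and
their enveloping algebras, \emph{J. Algebra} \textbf{179} (1996), 459--482.

\bibitem{Tit72} J. Tits, Free subgroups in linear groups, \emph{J. Algebra}
\textbf{20} (1972), 250--270.

\bibitem{Wol68} J. A. Wolf, Growth of finitely generated solvable groups and
curvature of Riemannian manifolds, \emph{J. Differential Geom.} \textbf{2}
(1968), 421--446.

\bibitem{Zhe20} T. Zheng, On FC-central extensions of groups of intermediate
growth, preprint, 2020.

\end{thebibliography}

\end{document}
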